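\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Special moments by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuperberg proved that $n$ independent random signs can be weighted so that
their sum shares its first $2n$ moments with the uniform distribution on
$[-1,1]$, and that the weights stay close to $\frac12,\frac14,\ldots,2^{-n}$.
His theorem covers random digits in any base $p \ge 2$. We give a short,
elementary proof of the whole theorem.

The weights come from the roots of a polynomial that satisfies a first-order
$q$-difference equation, where $q=p^2$. The equation bounds the polynomial at
$q,q^2,\ldots,q^n$, and Lagrange interpolation at these points locates all of
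its roots.
\end{abstract}

\section{Introduction}
\label{s:intro}

The binary digits of a uniformly random number are independent fair coins.
Equivalently, the series $\pm\frac12\pm\frac14\pm\frac18\pm\cdots$ with
independent random signs is uniform on $[-1,1]$. If the series is cut off after
$n$ terms, then even its variance is wrong. Kuperberg \cite{K:moments}
discovered that a small change in the $n$ remaining coefficients repairs $2n$
moments at once, and that the same is true in every base. The purpose of this
article is to simplify the proof.

\begin{theorem}[Kuperberg]
\label{th:main}
Fix integers $p \ge 2$ and $n \ge 1$. Suppose that $X_1,\ldots,X_n$ are
independent and uniform on $\{1-p,3-p,\ldots,p-1\}$, and that $Y$ is uniform on
$[-1,1]$. Exactly one sequence $a_1 > \cdots > a_n > 0$ has the property that
$\tX = a_1X_1 + \cdots + a_nX_n$ satisfies
\begin{equation}
\label{e:match}
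E[\tX^m] = E[Y^m] \qquad (1 \le m \le 2n).
\end{equation}
This sequence obeys the bound
\[
\sum_{j=1}^n |a_j-p^{-j}| < \frac{1}{p^n(p-1)}.
\]
\end{theorem}

To see what the bound means, divide $[-1,1]$ into $p^n$ equal cells. The values
of $\sum_j p^{-j}X_j$ are the midpoints of the cells, and the bound says that
$\tX$ always stays in the same cell as this sum. Thus the values of $\tX$ form an
equal-weight quadrature formula with one node in each cell. The case $p=2$ leads
to equal-weight cubature formulas of degree $2n+1$ on the $d$-cube with $O(d^n)$
points \cite{K:cubature}.

The only earlier proof that we know of is the original one. It identifies the
numbers $a_j^{-2}$ as the roots of a truncated $q$-exponential series, with
$q=p^2$. Most of the work is then to estimate the roots
\cite[Lemma 5]{K:moments}. This is done by comparing an infinite product with
the tail of the series, passing to the limit $n \to \infty$, and treating three
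cases, two of them with symbolic algebra.

We keep Kuperberg's reduction to power sums by cumulants, and we arrive at the
same polynomial up to a scalar. After that we use only its difference equation,
\eqref{e:diff} below. This equation is a rearrangement of a recurrence between
consecutive truncations that appears in \cite[\S3]{K:moments} as the starting
point of an abandoned approach. Our observation is that, with $n$ fixed, it
bounds the polynomial at the powers of $q$ by a two-line induction, and that
these $n$ values are all that the theorem needs. To pass from values to roots we
use Lagrange interpolation, a classical way to enclose the roots of a polynomial
\cite{BS,Smith,BH}. This one step shows both that the roots are real and that
they lie where they should, with no limit in $n$ and no cases.

\section{The proof}
\label{s:proof}

Let $q = p^2 \ge 4$. There is exactly one monic polynomial
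$P(x) = \sum_{m=0}^n c_mx^m$ of degree $n$ such that
\begin{equation}
\label{e:diff}
P(qx) + (x-1)P(x) = x^{n+1},
\end{equation}
because the equation says only that $c_n=1$ and $c_{m-1} = (1-q^m)c_m$ for
$1 \le m \le n$.

\begin{lemma}
\label{l:roots}
Positive numbers $a_1,\ldots,a_n$ satisfy \eqref{e:match} if and only if
\[
P(x) = \prod_{j=1}^n (x-a_j^{-2}).
\]
\end{lemma}

\begin{proof}
The moment generating functions of $Y$ and $X_j$ are
\[
M(t) = \frac{\sinh t}{t} \qquad \text{and} \qquad
\frac{\sinh pt}{p \sinh t} = \frac{M(pt)}{M(t)}.
\]
Euler's product $M(t) = \prod_{\ell \ge 1} (1+t^2/\pi^2\ell^2)$ shows that
\[
\log M(t) = \sum_{m \ge 1} \gamma_m t^{2m}, \qquad
\gamma_m = \frac{(-1)^{m-1}\zeta(2m)}{m\pi^{2m}} \ne 0.
\]
By independence,
\[
\log E[e^{t\tX}] = \sum_{m \ge 1} s_m\gamma_m t^{2m}, \qquad
s_m = (q^m-1)\sum_{j=1}^n a_j^{2m}.
\]
Two power series with constant term $1$ agree through a given order exactly when
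their logarithms do. So \eqref{e:match} is equivalent to $s_1 = \cdots = s_n = 1$.

Now put $R(x) = \prod_j (x-a_j^{-2})$, and compare the power series
\[
\frac{R(qx)}{R(x)} = \exp\Bigl(-\sum_{m \ge 1} \frac{s_mx^m}{m}\Bigr), \qquad
1-x = \exp\Bigl(-\sum_{m \ge 1} \frac{x^m}{m}\Bigr).
\]
We see that $s_1 = \cdots = s_n = 1$ if and only if $x^{n+1}$ divides
$R(qx)+(x-1)R(x)$. The latter polynomial is monic of degree $n+1$, so this
happens if and only if $R$ satisfies \eqref{e:diff}, that is, $R=P$.
\end{proof}

Lemma~\ref{l:roots} already gives uniqueness in Theorem~\ref{th:main}. It
remains to find a root of $P$ near each of $q,q^2,\ldots,q^n$.

\begin{lemma}
\label{l:values}
If $1 \le j \le n$, then $0 < P(q^j) \le q^{(j-1)(n+1)}$.
\end{lemma}

\begin{proof}
Setting $x=1$ in \eqref{e:diff} gives $P(q)=1$. Setting $x=q^j$ gives
\[
P(q^{j+1}) = q^{j(n+1)} - (q^j-1)P(q^j).
\]
If the claim holds for some $j<n$, then the subtracted term is positive and less
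than $q^jq^{(j-1)(n+1)} < q^{j(n+1)}$. Hence the claim holds for $j+1$.
\end{proof}

For example, if $p=2$ and $n=3$, then
\[
P(x) = x^3 - 63x^2 + 945x - 2835.
\]
Its values at $4$, $16$, and $64$ are $1$, $253$, and $61741$, while the bounds
in Lemma~\ref{l:values} are $1$, $256$, and $65536$.

\begin{lemma}
\label{l:near}
Let $\eps_j = q^{j-n-1}$. The polynomial $P$ has $n$ positive roots
$r_1 < \cdots < r_n$, and
\[
|r_jq^{-j}-1| < 2\eps_j \le \frac12 \qquad (1 \le j \le n).
\]
\end{lemma}

\begin{proof}
We compare $P$ with $Q(x) = (x-q)(x-q^2)\cdots(x-q^n)$. Since $P-Q$ has degree
less than $n$, Lagrange interpolation gives
\[
\frac{P(x)}{Q(x)} - 1 = \sum_{j=1}^n \frac{P(q^j)}{Q'(q^j)(x-q^j)}.
\]
Here $0 < P(q^j) \le q^{jn}\eps_j$ by Lemma~\ref{l:values}, and
$|Q'(q^j)| = q^{j(n-1)}D_j$, where
\begin{equation}
\label{e:dj}
D_j = \prod_{m=1}^{j-1}(1-q^{-m}) \prod_{m=1}^{n-j}(q^m-1).
\end{equation}
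Therefore
\begin{equation}
\label{e:compare}
\Bigl|\frac{P(x)}{Q(x)} - 1\Bigr|
\le \sum_{j=1}^n \frac{1}{D_j} \cdot \frac{\eps_j}{|xq^{-j}-1|}.
\end{equation}

The inequality $\prod (1-u_m) \ge 1-\sum u_m$, valid for $0 \le u_m \le 1$, shows
that the first product in \eqref{e:dj} is at least
$\frac34(1-\frac1{16}-\frac1{64}-\cdots) = \frac{11}{16}$. As $j$ runs down from
$n$, the second product is at least $1,\ 3,\ 3\cdot15,\ 3\cdot15^2,\ldots$ in
turn. So
\begin{equation}
\label{e:two}
\sum_{j=1}^n \frac1{D_j}
< \frac{16}{11}\Bigl(1+\frac13\cdot\frac{15}{14}\Bigr) = \frac{152}{77} < 2.
\end{equation}

Let $I_j$ be the interval defined by $|xq^{-j}-1| \le 2\eps_j$. It lies within
$[\frac12q^j,\frac32q^j]$, so the intervals $I_1,\ldots,I_n$ are disjoint. If $x$
is an endpoint of any one of them, then $|xq^{-j}-1| \ge 2\eps_j$ for every $j$.
By \eqref{e:compare} and \eqref{e:two}, $|P(x)/Q(x)-1|<1$ at such a point, so
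$P(x)$ and $Q(x)$ have the same sign. But $Q$ has opposite signs at the two ends
of $I_j$. Hence so does $P$, and $P$ has a root $r_j$ in the interior of $I_j$.
\end{proof}

In the example, the three intervals are $[3.875,4.125]$, $[14,18]$, and
$[32,96]$. The roots are approximately $3.998$, $16.805$, and $42.197$.

We can now prove Theorem~\ref{th:main}. By Lemmas~\ref{l:roots} and
\ref{l:near}, the numbers $a_j = r_j^{-1/2}$ form the only decreasing positive
sequence that satisfies \eqref{e:match}. Put $u = r_jq^{-j}$. Since $u>\frac12$,
we have $u+\sqrt u > 1$, and so
\begin{equation}
\label{e:sqrt}
|a_jp^j-1| = |u^{-1/2}-1| = \frac{|u-1|}{u+\sqrt u} \le |u-1| < 2\eps_j.
\end{equation}
Thus $|a_j-p^{-j}| < 2p^{j-2n-2} \le p^{j-2n-1}$, and
\[
\sum_{j=1}^n |a_j-p^{-j}| < p^{-n-1} + p^{-n-2} + \cdots = \frac1{p^n(p-1)}.
\]
This completes the proof. \qed

\section{Final remarks}

Kuperberg's estimate of the roots also shows that
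$a_jp^j = 1+O(p^{-k^2-k})$, where $k=n+1-j$. This is not part of
Theorem~\ref{th:main}, but it follows, with a larger constant than his, if we
feed Lemma~\ref{l:near} back into Lemma~\ref{l:values}. For $i \ne j$ we have
$|q^j-q^i| \ge \frac34q^i$, so
\[
|q^j-r_i| \ge \bigl(1-\tfrac83\eps_i\bigr)|q^j-q^i|.
\]
Since $\sum_i \eps_i < \frac13$, the factors $1-\frac83\eps_i$ have product
greater than $\frac19$. Consequently
\[
q^{jn}\eps_j \ge P(q^j) \ge \tfrac19\,|q^j-r_j|\,q^{j(n-1)}D_j.
\]
Moreover $\eps_j = q^{-k}$, and $D_j \ge (\frac{11}{16})^2q^{k(k-1)/2}$ by
\eqref{e:dj}. Using \eqref{e:sqrt}, we obtain
\[
|a_jp^j-1| \le |r_jq^{-j}-1| \le \frac{9\eps_j}{D_j} < 20\,p^{-k^2-k}.
\]

The constant $2$ in \eqref{e:two} is familiar from numerical analysis. Up to
sign, the numbers $1/D_j$ are the weights that extrapolate a polynomial from the
points $q^{-1},\ldots,q^{-n}$ to $0$. When $q=4$ they are the weights of Romberg
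integration, and \eqref{e:two} is the classical stability bound for that method.

Kuperberg also conjectured a version of Theorem~\ref{th:main} in which each
$X_j$ has its own base \cite[\S3]{K:moments}. Equation~\eqref{e:diff} depends on
having a single ratio $q$, so the argument given here does not settle that
conjecture.

\end{document}
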